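# A short proof of the Wigner representation for curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tierney recently proved that the Fourier extension operator of a non-degenerate curve in $\mathbb R^n$ satisfies $|Eg|^2=X_{2k}^*W_{2k}g$, under three technical hypotheses. We give a one-page calculus proof that uses only one of them. The Wigner transform is defined through an equation linking a chord of the curve to a direction. We solve this equation for the direction, in which it is monotone, rather than for an endpoint of the chord.

## 1. Known results and what is new

### Definitions

Let $I=[a,b]$, let $\phi:I\to\mathbb R^n$ be a $C^1$ curve, and let $\nu:I\to\mathbb R^n\setminus\{0\}$ be a $C^1$ field of directions. The extension operator is
$$Eg(x)=\int_I g(t)e^{-2\pi i x\cdot\phi(t)}\,dt .$$

Call $\zeta\in I$ a *$\xi$-partner* of $\eta\in I$ if
$$\zeta\ne\eta\qquad\text{and}\qquad \nu(\xi)\cdot\big(\phi(\zeta)-\phi(\eta)\big)=0. \tag{1}$$
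Let $I_\xi$ be the set of points that have a $\xi$-partner. We will show that under our hypotheses the partner is unique, and we denote it by $R_\xi\eta$. For $v\perp\nu(\xi)$, the *Wigner transform* is
$$W(f,g)(\xi,v)=\int_{I_\xi} f(\eta)\,\overline{g(R_\xi\eta)}\,e^{-2\pi i v\cdot(\phi(\eta)-\phi(R_\xi\eta))}J(\xi,\eta)\,d\eta,$$
where
$$J(\xi,\eta)=\frac{|\nu'(\xi)\cdot(\phi(\eta)-\phi(R_\xi\eta))|}{|\nu(\xi)\cdot\phi'(R_\xi\eta)|}.$$

The restricted X-ray transform $Xw(\xi,v)$ is the integral of $w$ over the line $v+\mathbb R\nu(\xi)$. Its adjoint is
$$X^*u(x)=\int_I u(\xi,P_\xi x)\,d\xi,$$
where $P_\xi$ is the orthogonal projection onto $\nu(\xi)^\perp$.

When $\phi$ is parametrised by arclength and $\nu$ is its Frenet vector $e_{2k}$, these are exactly the operators $W_{2k}$ and $X_{2k}$ of [T], and $W_{2k}g$ means $W_{2k}(g,g)$. The extra convention $R_\xi\xi=\xi$ in [T] changes no integral.

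### Previous results

Identities of this type go back to Wigner [W] for the paraboloid. For the circle they appear in optics; see Wolf, Alonso and Forbes [WAF]. Bennett, Gutiérrez, Nakamura and Oliveira [BGNO] proved them for a broad class of strictly convex hypersurfaces, including arcs in the plane. For curves in higher dimensions, the theorem and the only proof known to me are due to Tierney.

**Theorem A** ([T, Theorems 1.2 and 3.15]). *Let $2\le 2k\le n$. Let $\phi\in C^{n+2k-1}(I;\mathbb R^n)$ be parametrised by arclength, with $\phi',\dots,\phi^{(n)}$ linearly independent everywhere. Write $e_j$ and $\kappa_j$ for its Frenet vectors and curvatures. Assume that for all $\xi,\eta,c\in I$:*

- **(TA1)** $\;e_{2k}(\xi)\cdot e_1(\eta)\neq0$ *if $\xi\ne\eta$;*
- **(TA2)** $\;|\xi-\eta|\,|e_{2k}(\xi)\cdot e_1^{(2k)}(c)|<2k\prod_{j=1}^{2k-1}|\kappa_j(\xi)|$ *if $|\xi-c|\le|\xi-\eta|$;*
- **(TA3)** $\;e_{2k}^{(2k-1)}(\xi)\cdot e_1(\eta)\ne0$.

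*Then $|Eg|^2=X_{2k}^*W_{2k}g$ for all $g\in L^2(I)$.*

For $k=1$ there is a variant that assumes (TA3) and

- **(NC)** $\;e_2(\xi)\cdot e_2(\eta)\ge\frac12$ for all $\xi,\eta\in I$.

Its case $n=3$ is [T, Theorems 1.1 and 2.11].

### What is new

The contribution of this note is a shorter proof. It treats all these cases at once and gives the following stronger statement.

**Theorem B.** *Let $p\ge1$ be odd, and let $\phi,\nu\in C^p(I;\mathbb R^n)$ satisfy*
$$\nu(t)\perp\phi'(t),\dots,\phi^{(p)}(t)\qquad\text{for all }t\in I, \tag{H1}$$
$$\nu^{(p)}(\xi)\cdot\phi'(t)\neq0\qquad\text{for all }\xi,t\in I. \tag{H2}$$
*Then partners are unique and $0<J<\infty$. For all $f,g\in L^1(I)$ and every $x\in\mathbb R^n$,*
$$Ef(x)\,\overline{Eg(x)}=X^*W(f,g)(x),$$
*and the double integral on the right converges absolutely.*

**Theorem B implies Theorem A and its variant.** Take $p=2k-1$, $\nu=e_{2k}$ and $f=g$. Up to a constant sign, $e_{2k}$ is the last vector obtained by Gram–Schmidt from $\phi',\dots,\phi^{(2k)}$. So it satisfies (H1) and belongs to $C^{n-1}\subset C^{p}$. Since $e_1=\phi'$, condition (H2) is (TA3). ∎

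In particular, (TA1), (TA2) and (NC) can all be deleted from Tierney's statements.

## 2. Proof of Theorem B

The expression in (H2) has constant sign. Replacing $\nu$ by $-\nu$ changes none of the definitions, so we may assume it is positive. Put
$$h(\xi,t)=\nu(\xi)\cdot\phi'(t),\qquad H(\xi,\eta,\zeta)=\nu(\xi)\cdot\big(\phi(\zeta)-\phi(\eta)\big)=\int_\eta^\zeta h(\xi,t)\,dt .$$

**Step 1: $h$ increases in $\xi$.** By the product rule,
$$\nu^{(j+1)}\cdot\phi^{(i)}=(\nu^{(j)}\cdot\phi^{(i)})'-\nu^{(j)}\cdot\phi^{(i+1)}. \tag{2}$$
Starting from (H1), induction on $j$ gives $\nu^{(j)}\cdot\phi^{(i)}\equiv0$ whenever $i\geq1$ and $i+j\le p$. Taking $i=1$, we get $(\partial_\xi^jh)(t,t)=0$ for $0\le j<p$. Since $p-1$ is even, Taylor's theorem gives
$$\partial_\xi h(\xi,t)=\frac{(\xi-t)^{p-1}}{(p-1)!}\;\nu^{(p)}(c)\cdot\phi'(t)>0\qquad(\xi\ne t) \tag{3}$$
for some $c\in I$ (with $c=\xi$ if $p=1$). As $h(t,t)=0$, it follows that
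$$h(\xi,t)\ \text{ has the sign of }\ \xi-t. \tag{4}$$
Thus $t\mapsto\nu(\xi)\cdot\phi(t)$ has just one critical point. By Rolle's theorem it takes no value three times, so partners are unique.

**Step 2: each chord determines one $\xi$.** Let $\eta<\zeta$. By (3), $\partial_\xi H>0$ for all $\xi\in I$. By (4), $H<0$ at $\xi=\eta$ and $H>0$ at $\xi=\zeta$. So $H$ has exactly one zero $\xi=m(\eta,\zeta)$ in $I$. This zero is simple and lies strictly between $\eta$ and $\zeta$. The same holds for $\eta>\zeta$, because $H$ is antisymmetric in $(\eta,\zeta)$. Hence, for $\eta\ne\zeta$,
$$\zeta=R_\xi\eta\iff \xi=m(\eta,\zeta). \tag{5}$$
At such a triple, $\partial_\zeta H=h(\xi,\zeta)\neq0$ by (4), so $J(\xi,\eta)=|\partial_\xi H/\partial_\zeta H|\in(0,\infty)$.

**Step 3: substitute.** Let $\Omega=\{(\eta,\zeta)\in(a,b)^2:\eta\ne\zeta\}$. By the implicit function theorem, $m$ is $C^1$ on $\Omega$ and $|\partial_\zeta m|=|\partial_\zeta H/\partial_\xi H|$. The map
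$$\Psi(\eta,\zeta)=(m(\eta,\zeta),\eta)$$
is therefore $C^1$ on $\Omega$, with $|\det D\Psi|=1/(J\circ\Psi)>0$. By (5) it is injective, and its image is the set $\{(\xi,\eta):\eta\in I_\xi\}$ less the pairs for which $\eta$ or $R_\xi\eta$ is an endpoint of $I$. For each $\xi$ this omits at most four values of $\eta$, namely $a$, $b$ and their partners. The change of variables formula and Fubini's theorem now give
$$\int_I\int_{I_\xi}F(\eta,R_\xi\eta)\,J(\xi,\eta)\,d\eta\,d\xi=\iint_{I^2}F(\eta,\zeta)\,d\eta\,d\zeta \tag{6}$$
for every $F\in L^1(I^2)$, with absolute convergence. Take
$$F(\eta,\zeta)=f(\eta)\overline{g(\zeta)}\,e^{-2\pi i x\cdot(\phi(\eta)-\phi(\zeta))}.$$
The right side of (6) is $Ef(x)\overline{Eg(x)}$. On the left, $\phi(\eta)-\phi(R_\xi\eta)$ is orthogonal to $\nu(\xi)$, so $x$ may be replaced by $P_\xi x$. The left side is therefore $X^*W(f,g)(x)$. ∎

## 3. Comparison with the earlier proof, and credit

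The proof in [T] solves (1) for $\zeta$ and studies the map $\xi\mapsto R_\xi\eta$. In the variable $\zeta$, the equation $H=0$ is not monotone. It always has the unwanted root $\zeta=\eta$, it may have no other root, and the two roots merge at $\xi=\eta$. Much of the work in [T] goes into handling this. In the variable $\xi$, the same equation has exactly one root for every chord, and that root is simple.

| Ingredient of the proof in [T] | In the present proof |
|---|---|
| Frenet equations and formulas for higher derivatives of Frenet vectors (Lemma 3.2, Corollary 3.3) | Replaced by the product rule (2). No curvature appears. |
| (TA1), to make $J$ finite | Follows from (4). |
| The "in-between" lemmas, proved from (NC) for $k=1$ and from a Taylor remainder estimate under (TA2) in general (Lemmas 2.4, 3.6, 3.8) | The position of $m$ comes with its existence. There is no remainder estimate and no case distinction. |
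| Determination of the domains of $\eta\mapsto R_\xi\eta$ and $\xi\mapsto R_\xi\eta$, with monotonicity of the latter and its continuity across $\xi=\eta$ (Lemmas 2.7, 3.10) | Not needed, since $m$ is defined on the whole square off the diagonal. |
| Bijectivity of $\xi\mapsto R_\xi\eta$, deduced from those lemmas and a further mean value argument (Remarks 2.8, 3.11) | A strictly increasing continuous function that changes sign has exactly one zero. |

The definitions are Tierney's, modelled on [BGNO]. The substitution in Step 3 is the inverse of hers, and it is dictated by the definition of $J$. She also derives $\partial_\xi H\ne0$ from (TA3), by an iterated integral, in the proof of her Lemma 3.10. Once bijectivity is established, she uses the notation $\xi(\eta,\zeta)$ in her Proposition 4.2. The new observation is that the single inequality (3) supplies everything, provided one starts from $m$.

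The argument for the existence of $m$ is the standard one for Daróczy's deviation means [D] (see also [KP, §4]), with an integral in place of a finite sum. No result from any of these papers is used in Section 2.

## 4. Complements

None of the following is needed for the proof.

**The weighted form.** Taking $F=|f(\eta)g(\zeta)|$ in (6) gives $\int_I\sup_v|W(f,g)(\xi,v)|\,d\xi\le\|f\|_1\|g\|_1$. So for every $w\in L^1(\mathbb R^n)$, Theorem B and Fubini's theorem give
$$\int_{\mathbb R^n}|Eg|^2w=\int_I\int_{\nu(\xi)^\perp}W(g,g)(\xi,v)\,Xw(\xi,v)\,dv\,d\xi .$$
This is the form used for the weighted inequalities in [T].

**For $L^2$ data, $W$ is defined at every point and is bounded.** For $L^1$ data, (6) shows that $W(f,g)(\xi,\cdot)$ is defined for almost every $\xi$. For $L^2$ data there are no exceptional $\xi$.

To see this, note that (3) and compactness give $\partial_\xi h\asymp|\xi-t|^{p-1}$, and hence $|h|\asymp|\xi-t|^p$, with constants depending only on $\phi,\nu,p$. If $\zeta=R_\xi\eta$, then $|\int_\eta^\xi h\,dt|=|\int_\xi^\zeta h\,dt|$, so $|\xi-\eta|\asymp|\xi-\zeta|$. Therefore
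$$J\asymp\frac{|\xi-\eta|^p+|\xi-\zeta|^p}{|\xi-\zeta|^p}\asymp1,\qquad |\partial_\eta R_\xi\eta|=\frac{|h(\xi,\eta)|}{|h(\xi,\zeta)|}\asymp1 .$$
Since $R_\xi$ is injective, Cauchy–Schwarz gives $|W(f,g)(\xi,v)|\le C\|f\|_2\|g\|_2$ for all $(\xi,v)$.

**The remaining hypothesis holds on short arcs.** For a curve with the smoothness and non-degeneracy of Theorem A, applying (2) $p$ times gives
$$\nu^{(p)}(t)\cdot\phi'(t)=-e_{2k}(t)\cdot\phi^{(2k)}(t)\ne0 .$$
By uniform continuity, (H2) holds on every sufficiently short subinterval.

It cannot simply be dropped. On the full unit circle, with $\nu=e_2$, we have $R_\xi\eta=2\xi-\eta \pmod{2\pi}$ and $J=2$ almost everywhere. This gives $X^*W(g,g)=2|Eg|^2$.

**The class of curves is strictly larger.** Take the plane curve with arclength parameter $t\in[0,1]$ and curvature $\kappa(t)=4e^{-3t}$. Its tangent turns through the angle $\frac43(1-e^{-3})$, which lies in $(\pi/3,\pi/2)$. Hence $e_2'(\xi)\cdot e_1(t)=-\kappa(\xi)\,e_1(\xi)\cdot e_1(t)<0$, and Theorem B applies. But (NC) fails. So does (TA2), which at $\xi=c=0$, $\eta=1$ would require $12=|\kappa'(0)|<2\kappa(0)=8$.
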